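# Unbounded attractor dimension for the ant trail model at small diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rakotomalala and de Wit proved that the ant trail model of Bertucci, Rakotomalala and Tomašević has a global attractor. They showed that its dimension is at least $4k$ when the homogeneous state is unstable at wave number $k$ and the diffusion coefficients are small. We prove that, when the anticipation parameter is positive, the dimension tends to infinity at a polynomial rate as the diffusion coefficients tend to zero. No instability condition is needed, and the interaction may be arbitrarily weak. We also prove a polynomial upper bound. Without anticipation, weak interaction gives a one-point attractor for all diffusion coefficients.

## 1. Introduction

Let $x\in\mathbb T^2=\mathbb R^2/\mathbb Z^2$, $\theta\in\mathbb R/2\pi\mathbb Z$, $v=(\cos\theta,\sin\theta)$ and $v^\perp=(-\sin\theta,\cos\theta)$. The model of [1], related to that of [4], is
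$$
\begin{aligned}
\partial_tf&=\sigma_x\Delta_xf+\sigma_\theta\partial_\theta^2f-\lambda v\cdot\nabla_xf-\chi\partial_\theta(B[c]f),\\
\mathsf t\,\partial_tc&=\sigma_c\Delta c-\gamma c+\rho,
\end{aligned}\tag{1}
$$
where
$$\rho=\int f\,d\theta,\qquad B[c]=v^\perp\cdot\nabla c+\tau\,v^\perp\cdot\nabla^2c\,v .$$
Here $f$ is a probability density, $\mathsf t\in\{0,1\}$, and $\tau\ge0$ is the anticipation parameter. The homogeneous state is $u_*=(1/2\pi,1/\gamma)$.

### Previous results

We use the phase spaces of [2]. In them $f\in L^p$ for a fixed $p\in[12/5,6)$, with $\rho\in L^6$ if $\mathsf t=0$, and with $\rho\in H^1$, $c\in W^{2,6}$ if $\mathsf t=1$. The main theorem of Rakotomalala and de Wit [2] states the following.

1. System (1) generates a continuous semigroup with a compact global attractor $\mathcal A$.
2. $\mathcal A=\{u_*\}$ if $\chi<\chi^*$, where $\chi^*$ depends on the other parameters, including $\sigma_x$ and $\sigma_\theta$.
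3. Suppose that, for an integer $k\geq1$,
$$\chi(1+2\pi k\tau)>\lambda(\gamma+4\pi^2\sigma_ck^2).\tag{$U_k$}$$
Then $\dim\mathcal A\ge4k$ for $\sigma_\theta<\sigma_\theta^*$ and $\sigma_x<\sigma_x^*(\sigma_\theta)$.

The condition is printed in [2] with $4\pi$, but the computation there gives $4\pi^2$. The sequel [3] constructs spot and lane steady states by local bifurcation from $u_*$, and shows that the bifurcation is subcritical for large $\tau$. I know of no better lower bound on the dimension, and of no upper bound. Of these results, only item 1 is used below.

### New results

We write $\dim$ for the topological (covering) dimension and $\dim_B$ for the upper box dimension in $L^2\times H^2$. The Hausdorff dimension lies between them.

**Theorem.** *Fix $\lambda,\chi,\gamma,\sigma_c>0$, $\tau\ge0$ and $\mathsf t\in\{0,1\}$. There are constants $c_0,C,\sigma_0>0$, depending only on these parameters, such that the following hold.*

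**(A)** *If $\tau>0$, then for all $0<\sigma_x,\sigma_\theta\le\sigma_0$,*
$$\dim\mathcal A\ \ge\ c_0\min\{\sigma_\theta^{-1/12},\ \sigma_x^{-1/6}\}.$$

**(B)** *For all $\sigma_x,\sigma_\theta>0$,*
$$\dim_B\mathcal A\le C\min\{1,\sigma_x,\sigma_\theta\}^{-21}.$$

**(C)** *If $\tau=0$ and $\chi<4\pi\lambda\sigma_c$, then $\mathcal A=\{u_*\}$ for all $\sigma_x,\sigma_\theta>0$.*

**(D)** *For all $0<\sigma_x,\sigma_\theta\le\sigma_0$,*
$$\dim\mathcal A\ge\#\{\xi\in2\pi\mathbb Z^2\setminus\{0\}:\ \chi(1+\tau|\xi|)>\lambda(\gamma+\sigma_c|\xi|^2)\}.$$

Part (A) is the main result. Only finitely many $k$ satisfy $(U_k)$, possibly none, so the bound of [2] stays bounded as the diffusion vanishes. Part (A) replaces it by a bound that diverges. It assumes neither $(U_k)$ nor any relation between $\sigma_x$ and $\sigma_\theta$. It also shows that, for $\tau>0$, the threshold $\chi^*$ must tend to zero with the diffusion.

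Part (C) shows that the hypothesis $\tau>0$ in (A) cannot be removed. For $\tau=0$, part (D) improves $4k$ under $(U_k)$ to
$$\#\{n\in\mathbb Z^2:0<|n|\le k\}=\pi k^2+O(k).$$
The exponents in (A) and (B) are not claimed to be sharp.

### Method

The unstable directions in (A) belong to a new steady state with $m\gg1$ weak parallel ripples. The $\tau$-term makes the ants gather in a thin layer of directions along the ripples, and this excess sustains the ripples. The same excess is unstable to longer waves, which gives a number of unstable modes proportional to $m$.

Several ideas come from other settings. The scaling is that of nonlinear critical layers and vorticity defects in shear flows [5, 6]. The profile in the layer is selected by Prandtl–Batchelor averaging [7]. The estimates use velocity averaging [8] and a hypoelliptic estimate like that of [9]. Counting the instabilities of a rapidly oscillating steady state is the classical route to lower bounds for Navier–Stokes attractors [10]. Part (B) uses the squeezing method [11], and (C) adapts the Keller–Segel free energy.

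Sections 2 and 3 prove (B), (C) and (D). Sections 4–6 prove (A).

## 2. General facts and the upper bound

Put $\nu=\min\{1,\sigma_x,\sigma_\theta\}$. Every point of $\mathcal A$ lies on a complete trajectory in $\mathcal A$.

**Lemma 1.** *On $\mathcal A$ we have $\|\rho\|_\infty+\|c\|_{C^2}\le C\nu^{-2}$ and $\|f\|_\infty\le C\nu^{-9}$. Trajectories in $\mathcal A$ are smooth, with $f>0$.*

*Proof.* Let a probability density $u$ on an $n$-torus solve $u_t=Lu-\operatorname{div}\Phi$ for all $t\in\mathbb R$. Suppose that $L$ is a constant diagonal diffusion with coefficients at least $\nu$, and that $|\Phi|\le Ku$ with $K\ge1$.

Duhamel's formula improves a time-uniform $L^p$ bound to an $L^q$ bound when $1/p-1/q<1/n$. Hence $\sup u<\infty$. For $T\le1$ the same formula gives
$$\sup u\le C(\nu T)^{-n/2}+CK(T/\nu)^{1/2}\sup u .$$
Take $T$ to be a small multiple of $\nu/K^2$. Then $\sup u\le C(K/\nu)^n$. The heat kernel estimates in $C^{1/2}$, with the same $T$, give $\|u(t)\|_{C^{1/2}}\le C(K/\nu)^{n+1/2}$.

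Apply this to $\rho_t=\sigma_x\Delta\rho-\lambda\operatorname{div}j$, where $j=\int vf\,d\theta$ satisfies $|j|\le\rho$. We get $\|\rho\|_\infty\le C\nu^{-2}$ and $\|\rho\|_{C^{1/2}}\le C\nu^{-5/2}$. For both values of $\mathsf t$,
$$c(t)=\int_0^\infty e^{-\gamma s}e^{s\sigma_c\Delta}\rho(t-\mathsf ts)\,ds.\tag{2}$$
The $C^2$ norm of $e^{s\sigma_c\Delta}\rho$ is at most $Cs^{-3/4}\nu^{-5/2}$ for $s\le\nu^2$. Since $\int\rho=1$, it is also at most $C(1+s^{-2})$ for all $s$. Thus $\|c\|_{C^2}\le C\nu^{-2}$.

Now apply the general estimate to $f$, with $n=3$ and $K=C\nu^{-2}$. Parabolic bootstrapping gives smoothness, and the strong maximum principle gives positivity. ∎

**Proof of (B).** Let $u=(y,\phi)=(f_1-f_2,c_1-c_2)$ be the difference of two trajectories in $\mathcal A$. Set
$$E(u)=\|y\|_2^2+\mathsf t\,c'\nu\|\phi\|_{H^2}^2,$$
with $c'>0$ small. The equation for $y$ has flux $\Phi=(\lambda vy,\ \chi B[c_1]y+\chi B[\phi]f_2)$. By Lemma 1 and the bound $\int f_2^2\,d\theta\le\|f_2\|_\infty\rho_2$,
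$$\|\Phi\|_2^2\le C\nu^{-4}\|y\|_2^2+C\nu^{-11}\|\phi\|_{H^2}^2\le C\nu^{-12}E(u).$$
For $\mathsf t=0$ we used $\|\phi\|_{H^2}\le C\|y\|_2$.

Let $Q$ be the projection onto Fourier modes of frequency at least $K\ge0$. Then
$$\tfrac d{dt}\|Qy\|_2^2+\nu\|\nabla Qy\|_2^2\le\nu^{-1}\|\Phi\|_2^2 .$$
If $\mathsf t=1$, then, since $y$ has mean zero,
$$\tfrac d{dt}\|Q\phi\|_{H^2}^2+C^{-1}\|Q\phi\|_{H^3}^2\le C\|\nabla Qy\|_2^2 .$$
Therefore
$$\tfrac d{dt}E(Qu)+C^{-1}\nu K^2E(Qu)\le\Lambda E(u),\qquad\Lambda=C\nu^{-13}.$$
Taking $K=0$ gives $E(u(t))\le4E(u(0))$ for $0\le t\le T:=1/\Lambda$. Taking $K^2$ to be a large multiple of $\Lambda/\nu$ then gives $E(Qu(T))\le E(u(0))/16$. The rank of $1-Q$ is $N\le CK^3\le C\nu^{-21}$.

In the norm $E^{1/2}$, the time-$T$ image of a subset of $\mathcal A$ of diameter $\varrho$ is thus covered by $C^N$ sets of diameter $\varrho/2$. Iterating and using the invariance of $\mathcal A$ gives $\dim_B\mathcal A\le CN$. ∎

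**Lemma 2.** *Suppose that the linearization of (1) at a smooth steady state with $f>0$ has $N$ linearly independent complex eigenfunctions with positive eigenvalues. Then $\dim\mathcal A\ge N$.*

*Proof.* Perturbations of zero mass solve $u'=\mathcal Lu+\mathcal N(u)$ in $\mathcal X=H^2\times H^3$. (Omit the second factor if $\mathsf t=0$.) The operator $-\mathcal L$ is sectorial with compact resolvent. Since $H^2$ is an algebra, $\mathcal N$ is a bounded quadratic map from $\mathcal X^{1/2}=H^3\times H^4$ to $\mathcal X$.

Let $\Pi_+$ be the spectral projection for $\operatorname{Re}\mu>0$. Its real rank is at least $N$. For small $u_+$ in its range, consider
$$u(t)=e^{t\mathcal L}u_+-\int_t^0e^{(t-s)\mathcal L}\Pi_+\mathcal N(u)\,ds+\int_{-\infty}^te^{(t-s)\mathcal L}(1-\Pi_+)\mathcal N(u)\,ds .$$
The Lyapunov–Perron contraction argument gives a small solution in $\mathcal X^{1/2}$ on $(-\infty,0]$ that decays exponentially as $t\to-\infty$ and depends continuously on $u_+$. See [12, proof of Theorem 5.1.3] or [2, Appendix].

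Since $H^3\subset C^0$, the perturbed density is positive. So we have bounded backward trajectories in the phase space, and these lie in $\mathcal A$. As $\Pi_+u(0)=u_+$, the attractor contains a homeomorphic copy of a closed $N$-ball. ∎

## 3. The homogeneous state

**Proof of (C).** We first show that a smooth probability density on $\mathbb T^2$ satisfies
$$4\pi\|\rho-1\|_2^2\le\|\nabla\rho\|_1^2.\tag{3}$$
By the isoperimetric theorem for the flat torus [13], a set $O$ of area $s$ satisfies
$$\operatorname{Per}(O)^2\ge\min\{4\pi s,\,4,\,4\pi(1-s)\}\ge4\pi s(1-s)=4\pi\|1_O-s\|_2^2 .$$
Now (3) follows from the layer-cake formula, Minkowski's inequality and the coarea formula.

Let $\tau=0$. On $\mathcal A$ define
$$\mathcal F=\iint f\log f-\frac\chi\lambda\int\Big(\rho c-\frac{\sigma_c}2|\nabla c|^2-\frac\gamma2c^2\Big)+\frac{\mathsf t\chi\sigma_x}{2\lambda}\int|\nabla c|^2 .$$
Put $I_x=\iint|\nabla_xf|^2/f$ and $I_\theta=\iint f_\theta^2/f$. Since $\partial_\theta B=-v\cdot\nabla c$, the entropy has time derivative
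$$-\sigma_xI_x-\sigma_\theta I_\theta+\chi\int j\cdot\nabla c .$$
The second integral in $\mathcal F$ has derivative
$$\lambda\int j\cdot\nabla c-\sigma_x\int\nabla\rho\cdot\nabla c+\mathsf t\|c_t\|_2^2 .$$
The terms containing $j$ cancel. The equation for $c$ gives
$$\int\nabla c\cdot(\nabla\rho+\mathsf t\nabla c_t)=-2\int(\rho-1)\Delta c-\sigma_c\|\Delta c\|_2^2-\gamma\|\nabla c\|_2^2\le\frac{\|\rho-1\|_2^2}{\sigma_c}.$$
Using (3) and $\|\nabla\rho\|_1^2\le I_x$, we obtain
$$\frac{d\mathcal F}{dt}\le-\sigma_x\Big(1-\frac\chi{4\pi\lambda\sigma_c}\Big)I_x-\sigma_\theta I_\theta .$$

A complete trajectory with constant $\mathcal F$ therefore has $f=1/2\pi$, and equals $u_*$ by (2). The functional $\mathcal F$ is continuous on the compact set $\mathcal A$. So every complete trajectory in $\mathcal A$ has both limit sets equal to $\{u_*\}$. Then $\mathcal F$ is constant along it, and the trajectory is $u_*$. ∎

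**Proof of (D).** Fix $\xi$ in the stated finite set, and measure $\theta$ from the direction of $\xi$. For $\mu>0$ let $F_\mu(\theta)$ solve
$$(\mu+\sigma_x|\xi|^2+i\lambda|\xi|\cos\theta-\sigma_\theta\partial_\theta^2)F_\mu=\frac\chi{2\pi}\big(i|\xi|\cos\theta-\tau|\xi|^2\cos2\theta\big).$$
Then $(F_\mu,1)e^{i\xi\cdot x}$ is an eigenfunction at $u_*$ with eigenvalue $\mu$ if
$$\mathcal D(\mu):=\mathsf t\mu+\gamma+\sigma_c|\xi|^2-\int F_\mu\,d\theta=0 .$$
The function $\mathcal D$ is continuous. It is real, because the equation is invariant under complex conjugation combined with $\theta\mapsto\theta+\pi$.

The operator on the left has an inverse of norm at most $1/\mu$ in $L^2$, and the solution for $\sigma_x=\sigma_\theta=0$ is smooth. Hence, as $(\sigma_x,\sigma_\theta)\to0$,
$$\int F_\mu\,d\theta\to\frac{\chi|\xi|^2}{2\pi}\int_0^{2\pi}\frac{\lambda\cos^2\theta-\tau\mu\cos2\theta}{\mu^2+\lambda^2|\xi|^2\cos^2\theta}\,d\theta .$$
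The right side tends to $\chi(1+\tau|\xi|)/\lambda$ as $\mu\downarrow0$, and to $0$ as $\mu\to\infty$. So $\mathcal D$ changes sign when the diffusion is small. Different $\xi$ give independent eigenfunctions, and Lemma 2 applies. ∎

## 4. The rescaled problem

From now on $\tau>0$.

### 4.1 Parameters

For $m\in\mathbb N$ put
$$\kappa=2\pi m,\qquad\delta=\Big(\frac{\sigma_\theta}\lambda\Big)^{1/3}+\frac{\kappa^2\sigma_x}\lambda,\qquad\varepsilon=\Big(\frac{\sigma_\theta}{\lambda\delta^3}\Big)^{1/2},\qquad b=\frac{\kappa^2\sigma_x}{\lambda\delta},$$
$$\alpha=\kappa^2\delta,\qquad\beta=\tau\kappa\delta,\qquad\eta=\kappa^2\delta^{1/2},\qquad a=\frac\chi{\pi\lambda\sigma_c}.$$
Then $\varepsilon^{2/3}+b=1$. In particular, $b\ge1/2$ or $\varepsilon\ge1/3$, and $1/3\le b+\varepsilon\le1$.

Call a sequence of triples $(\sigma_x,\sigma_\theta,m)$ *admissible* if
$$\kappa\to\infty,\qquad\eta\to0,\qquad\log(1/\delta)\le\kappa^{1/8}.$$
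Along such a sequence, $\alpha,\beta,\delta\to0$ and
$$\beta\delta^{-1/2}+\kappa^{-1}\log(1/\delta)\le C\kappa^{-7/8}.\tag{4}$$

**Proposition 3.** *There is $\zeta>0$, depending only on the fixed parameters, with the following property. Far enough along any admissible sequence, (1) has a smooth positive steady state whose linearization has at least $\zeta m-1$ independent eigenfunctions with positive eigenvalues.*

**Proof of (A) from Proposition 3.** Arguing by contradiction, we find $\eta_0>0$ such that the conclusion holds whenever $\eta\le\eta_0$, $\kappa\ge1/\eta_0$ and $\log(1/\delta)\le\kappa^{1/8}$. Take
$$m=\big\lfloor c'\min\{\sigma_\theta^{-1/12},\sigma_x^{-1/6}\}\big\rfloor .$$
We have $\eta^2=\kappa^4(\sigma_\theta/\lambda)^{1/3}+\kappa^6\sigma_x/\lambda$, so $\eta\le\eta_0$ for a small fixed $c'$. As $(\sigma_x,\sigma_\theta)\to0$, we have $\kappa\to\infty$ while $\eta$ stays bounded below. Hence $\log(1/\delta)=O(\log\kappa)$, and all three conditions hold. Lemma 2 gives (A). ∎

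In the rest of the paper we work far along an admissible sequence.

### 4.2 Equations

We consider solutions that are independent of $x_1$ and invariant under $\theta\mapsto\pi-\theta$. Set
$$X=\kappa x_2,\qquad P=\theta/\delta\in I:=\Big[-\frac\pi{2\delta},\frac\pi{2\delta}\Big],$$
$$f=\frac{1+\alpha h(X,P)}{2\pi},\qquad c=\frac1\gamma+\frac\lambda\chi\,\varepsilon\delta^2\psi(X).$$
The symmetry becomes the Neumann condition $h_P=0$ on $\partial I$. We keep writing $\theta$ for $\delta P$. Define
$$U=\frac{\sin\theta}\delta,\qquad\mathcal T=U\partial_X-\kappa^{-1}(\varepsilon^2\partial_P^2+b\,\partial_X^2),$$
$$A[\psi]=\cos\theta\,(\psi'+\beta U\psi''),\qquad S[\psi]=\tau\cos2\theta\,\psi''-\kappa^{-1}\sin\theta\,\psi'.$$
Then $\frac2\pi|P|\le|U|\le|P|$, $A=0$ on $\partial I$, and $\partial_PA=\alpha\kappa^{-1}S$. Substitution turns (1) into
$$(\lambda\kappa\delta)^{-1}h_t+\mathcal Th+\varepsilon G[\psi]=0,\tag{5}$$
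$$-\psi''+\frac{\mathsf t\psi_t+\gamma\psi}{\sigma_c\kappa^2}=\frac a\varepsilon\int_Ih\,dP,\tag{6}$$
where
$$G[\psi]=A[\psi]h_P+\kappa^{-1}S[\psi](1+\alpha h)=\partial_P(A[\psi]h)+\kappa^{-1}S[\psi].$$

A bar denotes the mean in $X$, and a star denotes complex conjugation. We write $\|y\|_X$ for the normalized $L^2$ norm over $X\in[0,2\pi]$, which is a function of $P$. We put $\|y\|^2=\int_I\|y\|_X^2\,dP$ and $\langle P\rangle=(1+P^2)^{1/2}$.

Fix a smooth function $0\le\omega\le1$, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Put $\omega_L(P)=\omega(P/L)$ for $1\le L\le1/(2\delta)$.

### 4.3 An averaging lemma

**Lemma 4.** *Let $y=\sum y_q(P)e^{iqX}$ be of class $H^2$, where $q$ runs over a coset of $\mathbb Z$ and $|q|\ge1/2$. Suppose that*
$$(z+\mathcal T)y=Y+\partial_PY_1,\qquad z\ge0,$$
*with $y_P=Y_1=0$ on $\partial I$.*

*(i) For $W\in H^1(I)$, with $C$ independent of $L$,*
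$$\Big\|\int(1-\omega_L)Wy\,dP\Big\|_{H^1}\le C\int_{|P|\ge L}\Big[\frac{|W|}{|P|}\|Y\|_X+\Big(\frac{|W|}{P^2}+\frac{|W'|}{|P|}\Big)\Big\|Y_1+\frac{\varepsilon^2}\kappa y_P\Big\|_X\Big]dP .$$

*(ii) If $z=0$ and $Y_1=0$, then*
$$\Big\|\int\omega_Ly\,dP\Big\|_{H^{3/4}}\le C_L\big(\|Y\|+\|y\|+\varepsilon\|y_P\|+b^{1/2}\|y_X\|\big),$$
*where the norms on the right are taken over $|P|\le2L$.*

*Proof.* (i) Multiply the equation for $y_q$ by
$$n_q=\frac{(1-\omega_L)W}{z+iqU+bq^2/\kappa}\tag{7}$$
and integrate. This gives
$$\int(1-\omega_L)Wy_q=\int n_qY_q-\int n_q'\,(Y_{1,q}+\varepsilon^2\kappa^{-1}y_q').$$
We have $|qn_q|\le C|W|/|P|$ and $|qn_q'|\le C(|W|/P^2+|W'|/|P|)$. Minkowski's inequality gives (i).

(ii) If $b\ge1/2$, the right side controls even the $H^1$ norm. So assume $\varepsilon\ge1/3$. Put $u=\omega_Ly_q$, $s=bq^2/\kappa$ and $\nu_1=\varepsilon^2/\kappa$, and let
$$k_q=(iqU+s-\nu_1\partial_P^2)u .$$
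The sum $\sum_q(\|k_q\|^2+\|u'\|^2)$ is bounded by the square of the right side of (ii).

Since $U'\ge1/2$ on the support of $u$, integration by parts gives $\|u\|^2\le4\|Uu\|\|u'\|$. Pairing $k_q$ with $u$ gives $\nu_1\|u'\|^2\le\|k_q\|\|u\|$. Multiplying these inequalities,
$$\nu_1\|u\|\|u'\|\le4\|Uu\|\|k_q\| .$$
Expanding $\|k_q\|^2$ now gives
$$\|qUu\|^2\le\|k_q\|^2+2\nu_1|q|\|u\|\|u'\|\le\|k_q\|^2+8\|qUu\|\|k_q\|,$$
so $\|qUu\|\le9\|k_q\|$. Finally,
$$\|u\|_{L^1}\le C\|u\|^{1/2}\|Uu\|^{1/2}\le C\|Uu\|^{3/4}\|u'\|^{1/4}\le C|q|^{-3/4}(\|k_q\|+\|u'\|).$$
Square, multiply by $|q|^{3/2}$ and sum over $q$. ∎

## 5. Construction of the steady state

Let $M=10^8$ and
$$\mathcal K=\Big\{\varphi\in C^1[0,\pi]:\ \varphi(0)=\varphi(\pi)=0,\ \int_0^\pi\varphi=1,\ \frac{\sin X}{20}\le\varphi\le1,\ |\varphi'|\le M\Big\}.$$
This set is closed and convex, and contains $\frac12\sin X$. Let $0<r_0<1<r_1$ be constants depending only on $a$ and $\tau$. They are fixed in §5.3.

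For $(\varphi,r)\in\mathcal K\times[r_0,r_1]$, let $\psi$ be the even, $2\pi$-periodic, mean-zero $C^2$ function with $-\psi'=r\varphi$ on $[0,\pi]$. Thus
$$\operatorname{osc}\psi=r,\qquad|\psi'|\le r,\qquad|\psi''|\le Mr.$$

With this chemical field frozen, the stationary equation for $f$ is a linear elliptic Fokker–Planck equation on a torus, with bounded coefficients. By the Fredholm alternative and the maximum principle, it has a unique solution of mass one. This solution is positive and depends continuously, in $H^2$, on $\psi\in C^2$. We therefore obtain $h$, $2\pi$-periodic in $X$, with
$$\mathcal Th+\varepsilon G[\psi]=0,\qquad\int_I\bar h\,dP=0.\tag{8}$$
By uniqueness, $h(-X,-P)=h(X,P)$. Write
$$h=\bar h+\varepsilon g,\qquad R(X)=\int_Ig\,dP.$$
Then $R$ is even with mean zero, and the right side of (6) is $aR$. In this section $A,S,G$ stand for $A[\psi],S[\psi],G[\psi]$.

### 5.1 Uniform bounds

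**Lemma 5.** *Uniformly in $(\varphi,r)$,*
$$\|h_P\|+b^{1/2}\|g_X\|+\|g\|+\|R\|_{H^{3/4}}\le C,\qquad\alpha\|\bar h\|_\infty\le C\eta,$$
*and*
$$\Big\|\int(1-\omega_L)g\,dP\Big\|_{H^1}\le C(L^{-1/2}+\kappa^{-7/8}).\tag{9}$$

*Proof.* Put $D^2=\|h_P\|^2+b\|g_X\|^2$. Then $\varepsilon\|g_P\|\le D$. Since $\bar h$ has mean zero on $I$, we also have $\alpha\|\bar h\|_\infty\le C\eta D$. The function $g$ solves $\mathcal Tg=-(G-\bar G)$, and
$$\|G\|_X\le C(1+\beta|P|)\|h_P\|_X+C\kappa^{-1}(1+\eta D+\alpha\|g\|_X).\tag{10}$$

*Step 1: $\|g\|\le C(1+D)$.* If $b\ge1/2$, this is Poincaré's inequality in $X$. Otherwise $\|g_P\|\le3D$. Multiply the equation for $g_q$ by $n_qg_q^*$, where $n_q$ is (7) with $z=0$, $W=1$ and $L=1$. Integrating, summing over $q$ and using (10), we get
$$
\begin{aligned}
\int(1-\omega_1)\|g\|_X^2\,dP&\le C\|g\|\,\|G/\langle P\rangle\|+C\kappa^{-1}D(\|g\|+D)\\
&\le C(1+D)\|g\|+CD^2+o(1)\|g\|^2 .
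\end{aligned}
$$
By Poincaré's inequality on $|P|\le3$, the quantity $\|g\|^2$ is at most $C$ times the left side plus $C\|g_P\|^2$. The claim follows.

*Step 2: averages.* By (4), (10), Step 1 and Cauchy–Schwarz,
$$\int_{|P|\ge L}\frac{\|G\|_X}{|P|}\,dP\le C(L^{-1/2}+\kappa^{-7/8})(1+D).\tag{11}$$
Apply Lemma 4(i) with $L=1$, and use Step 1 on $|P|\le2$. This gives
$$\Big\|\int Wg\,dP\Big\|_{L^2}\le C(\|W\|_\infty+\|W'\|)(1+D).\tag{12}$$

*Step 3: energy.* Multiply (8) by $h$ and integrate, with the normalized measure in $X$. Since $\partial_PA=\alpha S/\kappa$ and $\bar S=0$,
$$D^2=-\frac1\varepsilon\iint S\Big(h+\frac\alpha2h^2\Big)=-\iint S(1+\alpha\bar h)g-\frac{\alpha\varepsilon}2\iint Sg^2 .$$
Use (12) with $W=(1+\alpha\bar h)\cos2\theta$ and with $W=(1+\alpha\bar h)\sin\theta$. Both satisfy $\|W\|_\infty+\|W'\|\le C(1+\eta D)$. Hence
$$D^2\le C(1+\eta D)(1+D)+C\alpha(1+D)^2 .$$
Since $\eta,\alpha\to0$, we conclude that $D\le C$.

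Now (9) follows from (11) and Lemma 4(i). Combining (9) with Lemma 4(ii), for $L=1$, bounds $R$ in $H^{3/4}$. ∎

### 5.2 The limit profile

Take an admissible sequence, indexed by $j$, and any choices $(\varphi_j,r_j)$. Extend $g_j$ and $\partial_Ph_j$ by zero to $P\in\mathbb R$. By Lemma 5 we may pass to a subsequence along which:

- $(\varepsilon_j,b_j,r_j)\to(\varepsilon,b,r)$, and $\psi_j\to\psi$ in $C^1$;
- $R_j\to R$ uniformly;
- $g_j\rightharpoonup g$ in $L^2$;
- $h_j-\bar h_j(0)\rightharpoonup h$ in $L^2_{\rm loc}$, and $\partial_Ph_j\rightharpoonup h_P$ in $L^2$.

In this subsection, symbols without an index denote these limits. Either $\varepsilon$ or $b$ may be zero. Put $d=(b+\varepsilon/r)^{1/2}$.

**Lemma 6.** *We have $h_P=-Pw$, where $w(X,P)>0$ is even in $P$ and satisfies*
$$w\le\frac{6\tau}{P^2/r^2+d^2/M},\qquad\qquad w\ge\frac{\tau r^2}{21P^2}\quad\text{for }|P|>\sqrt2\,rd.\tag{13}$$
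*Moreover $R'=V\psi'$, where $V=\int_{\mathbb R}w\,dP$ satisfies*
$$\frac{\tau r}{15d}\le V\le19\sqrt M\,\frac{\tau r}d.\tag{14}$$

*Proof. Step 1: $h$ is a function of the energy.* Divide (8) by $\varepsilon_j$ and pass to the limit in distributions. We get
$$Pg_X+\psi'h_P=0,\qquad h_X=\varepsilon g_X .$$
Hence $Ph_X+\varepsilon\psi'h_P=0$. Put $H=P^2/2-\varepsilon\psi(X)$.

On $\{P>0\}$ we have $h\in H^1_{\rm loc}$, and $(X,H)$ are $C^1$ coordinates. The level sets of $H$ there are connected, because $\psi$ is even and strictly decreasing on $(0,\pi)$. So $h$ is a function of $H$ on $\{P>0\}$. By the symmetry $(X,P)\mapsto(-X,-P)$, it is the same function of $H$ on $\{P<0\}$. Let $-w(H)$ be the derivative of this function. Then, almost everywhere,
$$h_P=-Pw,\qquad g_X=\psi'w.\tag{15}$$

*Step 2: averaging along level sets.* Put
$$H_j=-\delta_j^{-2}\log\cos(\delta_jP)-\varepsilon_j\psi_j .$$
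This function is annihilated by $U_j\partial_X+\varepsilon_j\cos\theta\,\psi_j'\partial_P$, and it converges to $H$ locally uniformly. Let $Z$ be a smooth function that vanishes for large arguments. Then the functions $Z(H_j)$ are supported in a fixed bounded range of $P$.

Test (8), with $G=\partial_P(Ah)+\kappa^{-1}S$, against $\kappa_j\varepsilon_j^{-2}Z(H_j)$. Integration by parts gives the following exact identity, in which the index $j$ is omitted:
$$\iint Z'\big[\tau\cos2\theta\,\psi'^2+\tfrac U{\cos\theta}h_P-b\psi'g_X\big]=\tau\alpha\iint U^2\big[\psi''g\,Z'+\psi'^2\,\bar h\,Z''\big].$$
Indeed, the first term on the left comes from $S$, using $\int\psi'Z\,dX=0$ and $\int\psi''Z\,dX=\varepsilon\int\psi'^2Z'\,dX$. The other two terms on the left come from the diffusion. The transport terms contribute $-\kappa\beta\varepsilon^{-1}\iint U^2\psi''hZ'$. Substituting $h=\bar h+\varepsilon g$ and $\kappa\beta=\tau\alpha$ produces the right side.

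By Lemma 5 the right side is $O(\alpha+\eta)$. The sequence $b_j\partial_Xg_j$ is bounded in $L^2$, so it converges weakly to $bg_X$. Passing to the limit and using (15),
$$\iint Z'(H)\big[\tau\psi'^2-(P^2+b\psi'^2)w\big]=0 .$$

For a given $H$, let $p(X)=(2H+2\varepsilon\psi(X))^{1/2}$ on the subinterval of $(0,\pi)$ where the radicand is positive. Put
$$J_0=\int p\,dX,\qquad J_1=\int\frac{\psi'^2}p\,dX .$$
Change variables from $P$ to $H$. Since $Z'$ is an arbitrary test function, for almost every $H$ we obtain
$$w=\frac\tau{b+J_0/J_1}.\tag{16}$$

*Step 3: bounds.* We claim that, at any point $(X,P)$ of the level set,
$$\frac{J_0}{J_1}\ge\frac{P^2}{3r^2},\qquad\frac{J_0}{J_1}\ge\frac\varepsilon{Mr},\qquad\frac{J_0}{J_1}\le\frac{2\pi^2P^2}{r^2}\ \text{ if }P^2>2\varepsilon r.\tag{17}$$
The first two bounds are immediate if $\varepsilon=0$. Otherwise $pp'=\varepsilon\psi'$. Let $p_+\ge|P|$ and $p_-$ be the supremum and infimum of $p$. Using $|\psi'|\le r$,
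$$\varepsilon J_1=\int\psi'p'\le r(p_+-p_-),\qquad\varepsilon J_0\ge\frac1r\int p^2|p'|=\frac{p_+^3-p_-^3}{3r}.$$
This gives the first bound. Since $\psi'p$ vanishes at both endpoints, $\varepsilon J_1=-\int\psi''p\le MrJ_0$. This gives the second.

If $P^2>2\varepsilon r$, then $0<p\le\sqrt2|P|$ on all of $(0,\pi)$, so $J_0\le\sqrt2\pi|P|$. By Cauchy–Schwarz, $J_0J_1\ge r^2$. This gives the third bound.

Now (13) follows from (16) and (17), and (14) follows by integrating in $P$. Finally, (9) shows that $R=\lim_{L\to\infty}\int\omega_Lg\,dP$ in $L^2$. Differentiating and using (15) gives $R'=V\psi'$. ∎

### 5.3 The fixed point

Given $(\varphi,r)$, let $\hat\psi$ be the periodic solution of
$$-\hat\psi''+\frac\gamma{\sigma_c\kappa^2}\hat\psi=aR .$$
Put $E=-\hat\psi'$ on $[0,\pi]$ and $\ell=\int_0^\pi E$. We seek $(\varphi,r)$ with $E=r\varphi$.

Along a subsequence as in §5.2, $E$ converges in $C^1$ to the solution of
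$$-E_\infty''=aVr\varphi,\qquad E_\infty(0)=E_\infty(\pi)=0,$$
where $r$ and $\varphi$ now denote the limits. Its integral is
$$\ell_\infty=ar\int_0^\pi V\varphi\,\frac{X(\pi-X)}2\,dX .$$
Since $\varphi\ge\frac1{20}\sin X$ and $\int\varphi=1$,
$$\frac a{10}\inf V\le\frac{\ell_\infty}r\le\frac{\pi^2a}8\sup V.\tag{18}$$

*The shape.* The function $\varphi_\infty=E_\infty/\ell_\infty$ is concave, has integral one and vanishes at the endpoints. Hence
$$\pi^{-2}\sin X\le\varphi_\infty\le2/\pi .$$
Also $\|E_\infty'\|_\infty\le\int|E_\infty''|\le ar\sup V$. By (14) and (18),
$$\|\varphi_\infty'\|_\infty\le2850\sqrt M<M .$$
These bounds are strictly better than those defining $\mathcal K$. The convergence is in $C^1$ with zero boundary values, so $E/\ell\in\mathcal K$ far along the subsequence.

*The amplitude.* We have $r/d\le2r$ for $r\le1$, and $r/d\ge r$ for $r\ge1$. By (14) and (18), we can fix $r_0$ and $r_1$, depending only on $a$ and $\tau$, such that $\ell_\infty<r/2$ when $r=r_0$ and $\ell_\infty>2r$ when $r=r_1$.

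The choices $(\varphi_j,r_j)$ were arbitrary. So, far along the admissible sequence, the following hold for all $(\varphi,r)\in\mathcal K\times[r_0,r_1]$:

- $\ell$ is bounded below by a positive constant, and $E/\ell\in\mathcal K$;
- $\ell<r$ if $r=r_0$, and $\ell>r$ if $r=r_1$.

Let $\operatorname{pr}$ be the nearest-point projection of $\mathbb R$ onto $[r_0,r_1]$. The map
$$(\varphi,r)\mapsto\big(E/\ell,\ \operatorname{pr}(2r-\ell)\big)$$
is a continuous self-map of $\mathcal K\times[r_0,r_1]$. It is compact, because $R$ is bounded in $H^{3/4}$, which embeds compactly in $C^0$. By Schauder's theorem it has a fixed point.

The second property above excludes $r=r_0$ and $r=r_1$. Hence $\ell=r$, $E=r\varphi$ and $\hat\psi=\psi$. We have obtained a steady solution of (5)–(6), and so a positive steady state of (1). It is smooth by elliptic bootstrapping.

## 6. Instability of the steady state

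Let $(h,\psi)$ be the steady state just constructed, and write $A=A[\psi]$. The constant $\zeta$ chosen below does not depend on the sequence. So it suffices to prove Proposition 3 along a subsequence as in §5.2, with limit profile $w$.

### 6.1 Reduction to the chemical field

Let $0<\zeta\le1/4$ and $q_0\in[\zeta,2\zeta]\cap m^{-1}\mathbb Z$. We consider perturbations whose $X$-frequencies lie in $q_0+\mathbb Z$. They are $1$-periodic in $x_2$.

Perturb $(h,\psi)$ by $(\varepsilon F,\Psi)e^{\lambda\kappa\delta zt}$ with $z>0$. The linearization of (5)–(6) is
$$(z+\mathcal T)F+\varepsilon\partial_P(AF)=-G[\Psi],\qquad F_P|_{\partial I}=0,\tag{19}$$
$$-\Psi''+\gamma_z\Psi=a\int F\,dP,\qquad\gamma_z=\frac{\gamma+\mathsf t\lambda\kappa\delta z}{\sigma_c\kappa^2}.$$
Here $G[\Psi]$ is formed with the steady $h$. Since $\partial_PA=o(1)$, the Lax–Milgram theorem shows that (19) is uniquely solvable for $z\ge1$.

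Let $\mathcal B$ be the real Banach space of $C^2$ functions $\Psi=\sum_{q\in q_0+\mathbb Z}\Psi_qe^{iqX}$ with real coefficients $\Psi_q$, normed by
$$\|\Psi\|_{\mathcal B}=\|\Psi'\|_\infty+\kappa^{-3/4}\|\Psi''\|_\infty .$$
Define
$$\mathcal M_z\Psi=a(-\partial_X^2+\gamma_z)^{-1}\int F\,dP .$$
Equation (19) is invariant under complex conjugation combined with $(X,P)\mapsto(-X,-P)$. So $\mathcal M_z$ maps $\mathcal B$ to itself. It is norm-continuous in $z$. A nonzero fixed point of $\mathcal M_z$ gives an eigenfunction with eigenvalue $\lambda\kappa\delta z>0$.

Let $\Pi\Psi=\Psi_{q_0}e^{iq_0X}$. Then $\|\Pi\|\le2$. Put
$$\Gamma(z)=a\int_{\mathbb R}\frac{P^2\,\bar w(P)}{z^2+q_0^2P^2}\,dP .$$
By (13), $P^2\bar w\le6\tau r_1^2$, so $\Gamma(s/\zeta)\le C/s$. If $s/\zeta^2>\sqrt2\,rd$, integrating the lower bound in (13) over $|P|\ge s/\zeta^2$ gives $\Gamma(s/\zeta)\ge1/(Cs)$. Since $rd$ is bounded, we can fix $0<s_0<s_1$ such that, for all small $\zeta$,
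$$\Gamma(s_0/\zeta)\ge2,\qquad\Gamma(s_1/\zeta)\le\tfrac12.\tag{20}$$

From now on $z\in[s_0/\zeta,s_1/\zeta]$. Constants $C$ are independent of $\zeta$. The symbol $o(1)$ refers to the limit along the sequence at fixed $\zeta$, uniformly in $q_0$ and $z$.

### 6.2 The operator is close to rank one

**Lemma 7.** $\|\mathcal M_z-\Gamma(z)\Pi\|_{\mathcal B\to\mathcal B}\le C\zeta^{1/2}+o(1)$.

*Proof.* Let $\|\Psi\|_{\mathcal B}=1$ and write
$$G[\Psi]=\cos\theta\,\Psi'h_P+G^\flat .$$
By Lemma 5,
$$\|G^\flat\|_X\le C\kappa^{3/4}\big(\beta|P|\,\|h_P\|_X+\kappa^{-1}(1+\|g\|_X)\big).$$
Hence (4) gives
$$\|G^\flat/\langle P\rangle\|+\int_I\frac{\|G^\flat\|_X}{\langle P\rangle}\,dP\le C\kappa^{-1/8}.\tag{21}$$

*Step 1: a weighted bound on $F$.* Let $\Omega=(1+\zeta^4P^2)^{-1/2}$. Then $\|\Omega G[\Psi]\|\le C+o(1)$. Also $|\Omega'|\le\Omega\min\{\zeta^2,1/|P|\}$, so $|A\Omega'|\le C(\zeta^2+\beta)\Omega$.

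Multiply (19) by $\Omega^2F^*$, integrate and take real parts. The terms containing $\Omega'$ or $\partial_PA$ are absorbed, because $z$ is large. We obtain
$$z\|\Omega F\|^2+\kappa^{-1}\big(\varepsilon^2\|\Omega F_P\|^2+b\|\Omega F_X\|^2\big)\le Cz^{-1}\|\Omega G[\Psi]\|^2 .$$
So, far along the sequence,
$$\|\Omega F\|\le C\zeta,\qquad\varepsilon\|\Omega F_P\|+b^{1/2}\|\Omega F_X\|\le C\kappa^{1/2}.\tag{22}$$

*Step 2: the modes $q\ne q_0$.* Let $\sharp$ denote the projection onto these modes. They all satisfy $|q|\ge1/2$. Take $L=1/\zeta$, and apply Lemma 4(i) to $F^\sharp$ with $W=1$, $Y=-G[\Psi]^\sharp$ and $Y_1=-\varepsilon(AF)^\sharp$.

By Lemma 5 and (21), the term containing $Y$ is at most $CL^{-1/2}+o(1)$. By (22) and $\Omega^{-1}\le\langle P\rangle$, the other term is at most
$$C\int_{|P|\ge L}\frac{(1+\beta|P|)\|F\|_X+\kappa^{-1}\varepsilon\|F_P\|_X}{P^2}\,dP\le C\zeta(1+\beta\delta^{-1/2})+C\kappa^{-1/2}.$$
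Thus
$$\Big\|\int(1-\omega_L)F^\sharp\,dP\Big\|_{H^1}\le C\zeta^{1/2}+o(1).$$

On $|P|\le2L$ we have $\Omega\ge1/2$. So Cauchy–Schwarz and (22) give
$$\Big\|\int\omega_LF^\sharp\,dP\Big\|_{L^2}\le CL^{1/2}\zeta=C\zeta^{1/2}.$$
Lemma 4(ii), applied with $Y=-(G[\Psi]+zF+\varepsilon\partial_P(AF))^\sharp$, bounds the same function by $C_\zeta\kappa^{1/2}$ in $H^{3/4}$, and hence in $L^\infty$. Therefore
$$\|(1-\Pi)\mathcal M_z\Psi\|_{\mathcal B}\le C\Big\|\int F^\sharp dP\Big\|_{L^2}+C\kappa^{-3/4}\Big\|\int F^\sharp dP\Big\|_\infty\le C\zeta^{1/2}+o(1).$$

*Step 3: the mode $q_0$.* Let $n=(z+iq_0U+bq_0^2/\kappa)^{-1}$. Then
$$|n|\le C\zeta\Omega,\qquad|n'|\le C\zeta^3\Omega^2,\qquad\|\Omega\|\le C/\zeta .$$
Multiply the $q_0$-component of (19) by $n$ and integrate:
$$\int F_{q_0}=-\int n\,G[\Psi]_{q_0}+\int n'\big(\varepsilon(AF)_{q_0}-\varepsilon^2\kappa^{-1}F_{q_0}'\big).$$
By (22), the last integral is $O(\zeta^3)+o(1)$. By (21), the contribution of $G^\flat$ is $o(1)$.

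In the remaining term, write $h_P=\bar h_P+\varepsilon g_P$. Since $\cos\theta=0$ on $\partial I$, integration by parts bounds the contribution of $\varepsilon g_P$ by
$$\|(n\cos\theta)'\|\,\|g\|\le C\zeta^2+o(1).$$
For the contribution of $\bar h_P$, extend $n\cos\theta$ by zero outside $I$. Then $n\cos\theta-(z+iq_0P)^{-1}\to0$ in $L^2(\mathbb R)$, and the functions $(z+iq_0P)^{-1}$ lie in a compact subset of $L^2(\mathbb R)$. Also $\bar h_P\rightharpoonup-P\bar w$, with $\bar w$ even. Hence
$$-iq_0\Psi_{q_0}\int n\cos\theta\,\bar h_P=iq_0\Psi_{q_0}\int_{\mathbb R}\frac{P\bar w}{z+iq_0P}\,dP+o(1)=\frac{q_0^2}a\Gamma(z)\Psi_{q_0}+o(1).$$

We have shown that
$$a\int F_{q_0}=q_0^2\Gamma(z)\Psi_{q_0}+O(\zeta^2)+o(1).$$
Divide by $q_0^2+\gamma_z$, and use $\gamma_z=o(1)$ and $\|e^{iq_0X}\|_{\mathcal B}\le2q_0$. This gives
$$\|\Pi\mathcal M_z\Psi-\Gamma(z)\Pi\Psi\|_{\mathcal B}\le C\zeta+o(1).$$
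Together with Step 2, this proves the lemma. ∎

### 6.3 Proof of Proposition 3

Put $\mathcal E_z=\mathcal M_z-\Gamma(z)\Pi$. Fix $\zeta$ so small that (20) holds and that $\|\mathcal E_z\|\le1/10$ far along the sequence. Define
$$\Psi^z=(1-\mathcal E_z)^{-1}e^{iq_0X}.$$
The coefficient $\Psi^z_{q_0}$ is real, continuous in $z$, and within $2/9$ of $1$. Moreover,
$$\mathcal M_z\Psi^z-\Psi^z=\big(\Gamma(z)\Psi^z_{q_0}-1\big)e^{iq_0X}.$$
By (20), the bracket is positive at $z=s_0/\zeta$ and negative at $z=s_1/\zeta$. So it vanishes at some $z>0$. This gives an eigenfunction with a positive eigenvalue and with $X$-frequencies in $q_0+\mathbb Z$. It is smooth by elliptic regularity.

There are at least $\zeta m-1$ choices of $q_0$. Their frequency sets are disjoint, so the eigenfunctions are linearly independent. This proves Proposition 3 and completes the proof of the Theorem. ∎
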